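# An elementary proof of the scaling limit of the homogenization commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duerinckx, Fischer and Gloria found the scaling limit of the homogenization commutator for Gaussian coefficient fields with algebraically decaying correlations, and proved a quantitative central limit theorem. We give a short proof of their theorem that quotes no result from quantitative homogenization. It needs fewer hypotheses on the covariance and removes the logarithmic loss in the rate of normal approximation.

## 1. Introduction

Let $G:\mathbb R^d\to\mathbb R^\kappa$ be a measurable, centered, stationary Gaussian field whose covariance $c(x)=\mathbb E[G(x)\otimes G(0)]$ satisfies
$$|c(x)|\le C_0(1+|x|)^{-\beta}\qquad\text{for some }\beta>0.$$
Let $a=a_0(G)$, where $a_0\in C_b^2(\mathbb R^\kappa)^{d\times d}$ satisfies $|a_0\xi|\le|\xi|$ and $\xi\cdot a_0\xi\ge\lambda|\xi|^2$ with $\lambda>0$. Symmetry is not assumed.

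Let $\phi_i$ be the correctors, $v_i=e_i+\nabla\phi_i$, and $\bar ae_i=\mathbb E[av_i]$. The standard homogenization commutator is the centered field $\Xi_{ij}=e_j\cdot(a-\bar a)v_i$. Set
$$I_\varepsilon(F)=\pi(\tfrac1\varepsilon)^{1/2}\int F(x):\Xi(\tfrac x\varepsilon)\,dx,\qquad 
\pi(r)=\begin{cases}(1+r)^d,&\beta>d,\\ (1+r)^d/\log(2+r),&\beta=d,\\ (1+r)^\beta,&\beta<d,\end{cases}$$
and $\|F\|_*=\sup_x(1+|x|)^{d+1}(|F(x)|+|\nabla F(x)|)$.

Constants $C$, and those implicit in $\lesssim$ and $\simeq$, depend only on $d,\lambda,\beta,C_0,\|a_0\|_{W^{2,\infty}}$. Repeated coordinate indices are summed.

**Theorem.** *Let $F,F'$ range over $C_c^\infty(\mathbb R^d)^{d\times d}$.*

*(i) If $\beta\le d$, assume that $c_\infty(x)=\lim_{L\to\infty}L^\beta c(Lx)$ exists for all $x\ne0$. Then*
$$\lim_{\varepsilon\downarrow0}\operatorname{Cov}(I_\varepsilon(F),I_\varepsilon(F'))=
\begin{cases}\displaystyle\int F:\mathcal Q:F',&\beta\ge d,\\[2mm]
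\displaystyle\iint F(x):\frac{\mathcal Q(\frac{x-y}{|x-y|})}{|x-y|^\beta}:F'(y)\,dx\,dy,&\beta<d,\end{cases}$$
*where $\mathcal Q$ is a constant fourth-order tensor if $\beta\ge d$, and a fourth-order tensor field on $\mathbb S^{d-1}$ if $\beta<d$.*

*(ii) For all $\varepsilon>0$ we have $\sigma^2:=\operatorname{Var}I_\varepsilon(F)\lesssim\|F\|_*^2$. If $\sigma>0$ and $\mathcal N$ is standard normal, then*
$$W_2\big(I_\varepsilon(F)/\sigma,\mathcal N\big)+d_{TV}\big(I_\varepsilon(F)/\sigma,\mathcal N\big)\lesssim\frac{\|F\|_*^2}{\sigma^2}\,\pi(\tfrac1\varepsilon)^{-1/2}.$$

*(iii) Under the assumption of (i), $\pi(1/\varepsilon)^{1/2}\Xi(\cdot/\varepsilon)$ converges in law, as a tempered distribution, to the centered Gaussian field with the covariance in (i).*

### Previous results

The central role of $\Xi$ in fluctuations was identified in [DGO]. Its white-noise limit was proved there for i.i.d. conductances, in [AKM, GO] under finite range of dependence, and in [DO] for Gaussian fields with integrable covariance. The result for all $\beta>0$ is [DFG, Theorem 1]. The rates in (ii), for small $\varepsilon$, compare as follows.

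| | $\beta>d$ | $\beta=d$ | $\beta<d$ |
|---|---|---|---|
| [DFG] | $\varepsilon^{d/2}\log\frac1\varepsilon$ | $\varepsilon^{d/2}(\log\frac1\varepsilon)^{3/2}\log\log\frac1\varepsilon$ | $\varepsilon^{\beta/2}$ |
| This paper | $\varepsilon^{d/2}$ | $\varepsilon^{d/2}(\log\frac1\varepsilon)^{1/2}$ | $\varepsilon^{\beta/2}$ |

To my knowledge, [DFG] contains the only previous proof for all $\beta$. It imports four substantial results (see [GNO1, GNO2, DO]):

- sharp growth bounds for the corrector and the flux corrector;
- the optimal growth in $p$ of the $p$-th moments of $\nabla\phi$;
- weighted annealed Calderón–Zygmund estimates with explicit constants;
- annealed Green function bounds.

The annealed Calderón–Zygmund theory received a new proof for integrable covariances in [JO]. The later work [CGQ] on log-normal coefficients follows the method of [DO, DFG].

### What is new

The proof below uses none of these four results. It improves the rate for $\beta\ge d$. It also drops three hypotheses of [DFG]: the lower bound on $|c|$, the bound on $\nabla c$, and the factorization $c=c_0*c_0$. There are three simplifications.

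1. We truncate the corrector so that it is built in the same way as the adjoint field. One lemma then controls both, and the two Malliavin derivatives follow from the resolvent identity.
2. We estimate the Hessian only in the one direction that Stein's method needs. That direction obeys pointwise moment bounds, so Meyers' estimate and Hölder's inequality treat all $\beta$ at once.
3. We identify the limiting covariance by the div-curl lemma and the ergodic theorem.

The only large-scale regularity needed is a Lipschitz estimate. It is known [AS, GNO1], and we prove it from scratch in Section 3. That proof combines the compactness method of [AL] with a derivative-free variant of the concentration argument of [FO].

The formula for the first derivative and the limiting tensors are those of [DO, DFG]. The Stein argument comes from [C, NPR], and the benefit of avoiding the operator norm of the Hessian was observed in [V]. The rates for the covariance and the non-degeneracy criteria in [DFG] lie outside its Theorem 1 and are not treated here.

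## 2. Classical tools

We use the averaged norms
$$\|g\|_{p,U}=\Big(\frac1{|U|}\int_U|g|^p\Big)^{1/p},\qquad \|g\|_U=\|g\|_{2,U},\qquad [g]_p(x)=\|g\|_{p,B_1(x)}.$$
With $\gamma=\min(\beta,d)/4$, we have for $R,t\ge1$
$$\int_{B_R}(1+|z|)^{-\beta}dz\lesssim\frac{R^d}{\pi(R)},\qquad t^{2\gamma}\lesssim\frac{\pi(tR)}{\pi(R)}\lesssim t^d.\tag{1}$$

**Elliptic equations.** A *harmonic gradient* is a field $\nabla u$ with $\nabla\cdot a\nabla u=0$. For $g\in L^2(\mathbb R^d)^d$, let $Tg$ be the unique square-integrable gradient such that $aTg+g$ is orthogonal to all square-integrable gradients. Thus $\nabla\cdot(aTg+g)=0$ and $\|Tg\|_{L^2}\le\lambda^{-1}\|g\|_{L^2}$. The adjoint $T^*$ is the same operator for the transpose $a^*$.

Besides Caccioppoli's inequality and Rellich's theorem, we use two facts.

- *Div-curl lemma* [JKO, Ch. 1]. If gradients $g_n$ and divergence-free fields $g_n'$ converge weakly in $L^2$ to $g$ and $g'$, then $g_n\cdot g_n'\to g\cdot g'$ in distributions.
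- *Meyers' estimate* [M]. There is $s=s(d,\lambda)>2$ such that $\nabla\cdot(a\nabla u+g)=0$ in $B_{2R}$ implies
$$\|\nabla u\|_{s,B_R}\lesssim\|\nabla u\|_{B_{2R}}+\|g\|_{s,B_{2R}}.\tag{2}$$

We fix this $s$ and define $q$ by $\frac1q+\frac1s=\frac12$.

**Correctors** [JKO, Ch. 7]. The $v_i$ are stationary harmonic gradients with $\mathbb Ev_i=e_i$ and $\mathbb E|v_i|^2\le C(d,\lambda)$. We have $\xi\cdot\bar a\xi\ge\lambda|\xi|^2$. The analogous fields $w_j$ for $a^*$ satisfy $\mathbb E[a^*w_j]=\bar a^*e_j$.

Since $c$ decays, $G$ is ergodic. So a stationary field $\psi=\psi(G;x)$ with a finite $p$-th moment, $p\ge1$, satisfies $\psi(R\,\cdot)\rightharpoonup\mathbb E\psi$ in $L^p_{\rm loc}$ almost surely as $R\to\infty$.

Every statement about $(a,\bar a,v,T)$ below also holds for $(a^*,\bar a^*,w,T^*)$, with the same proof.

**Gaussian analysis.** View $G$ as a Gaussian element of $L^2(e^{-|x|}dx)$. Its Cameron–Martin space $H$ is the closure of $\{c*f:f\in L^1\}$, with $\langle c*f,h\rangle_H=\int f\cdot h$.

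The quantity $\|c*f\|_H^2=\iint f(x)\cdot c(x-y)f(y)$ is at most $C_0\|f\|_{L^1}^2$. If $f$ is supported in $B_R$, it is also at most $\|f\|_{L^2}^2\int_{B_{2R}}|c|$. By duality,
$$\|h\|_{L^\infty}\lesssim\|h\|_H,\qquad \|h\|_{B_R}^2\lesssim\|h\|_H^2/\pi(R)\quad(R\ge1).\tag{3}$$

Let $G'$ be an independent copy of $G$, and put $G_t=tG+\sqrt{1-t^2}\,G'$. We quote three standard facts.

**(G1)** *Concentration* (a consequence of Borell's inequality [B, §4.3]). Let $E,E'$ be Borel sets such that every $h\in H\cap(E'-E)$ has $\|h\|_H\ge t$. Then $\mathbb P(E)\mathbb P(E')\le e^{-t^2/8}$.

**(G2)** *Poincaré inequality and covariance identity* [B, Ch. 5], [NP, Ch. 2]. Let $X,Y$ be bounded measurable functions of $G$ that are Lipschitz along $H$, with Gâteaux gradients $DX,DY\in H$. Then
$$\operatorname{Var}X\le\mathbb E\|DX\|_H^2,\qquad\operatorname{Cov}(X,Y)=\int_0^1\mathbb E\langle DX(G),DY(G_t)\rangle_H\,dt.$$
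The inequality also holds for functions of $(G,G')$, with $H\times H$ in place of $H$.

**(G3)** *Stein kernel bounds* [NP, Chs. 3, 5], [LNP, Prop. 3.1]. Let $Y$ be centered with variance one. Suppose that $\mathbb E[Y\varphi(Y)]=\mathbb E[\tau\varphi'(Y)]$ for some random variable $\tau$ and all $\varphi\in C^1$ with bounded derivative. Then
$$W_2(Y,\mathcal N)+d_{TV}(Y,\mathcal N)\le3(\operatorname{Var}\tau)^{1/2}.$$

## 3. The large-scale Lipschitz estimate

Consider the centered stationary field
$$\Psi=(v_i-e_i,\ av_i-\bar ae_i,\ w_i-e_i,\ a^*w_i-\bar a^*e_i)_{1\le i\le d}.$$
Fix a sequence $(\zeta_k)_{k\ge1}$ that is dense in the unit ball of $\|\cdot\|_{B_1}$, and put
$$Y_0(R)=\|\Psi\|_{B_R}-(\mathbb E|\Psi|^2)^{1/2},\qquad Y_k(R)=\frac1{|B_1|}\int_{B_1}\zeta_k\cdot\Psi(R\,\cdot).$$
For all $k\ge0$ we have $\mathbb EY_k(R)\le0$ and $\mathbb EY_k(R)^2\lesssim1$, and $Y_k(R)\to0$ almost surely as $R\to\infty$. Call a scale $R$ *$m$-good* if $Y_k(R)\le1/m$ for $0\le k\le m$.

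**Lemma 1.** *There are $m\in\mathbb N$, $C_1<\infty$ and a dyadic $\theta\le\frac14$, depending only on $d,\lambda$, with the following property. If $R$ is $m$-good and $\nabla u$ is a harmonic gradient in $B_R$, then for some $\xi\in\mathbb R^d$,*
$$|\xi|\le C_1\|\nabla u\|_{B_R},\qquad\|\nabla u-\xi_iv_i\|_{B_{\theta R}}\le\tfrac12\|\nabla u\|_{B_R}.$$

*Proof.* The constants $C_1,\theta$ are specified below. Suppose there is a counterexample for every $m$. Rescale it to $B_1$, and normalize $u_m$ to have mean zero and $\|\nabla u_m\|_{B_1}=1$. Goodness means that the rescaled fields $\Psi_m$ are bounded in $L^2(B_1)$ and converge weakly to $0$. Along a subsequence, $\bar a_m\to\bar a$, $u_m\rightharpoonup u$ in $H^1$, and $a_m\nabla u_m\rightharpoonup g$ in $L^2$.

Apply the div-curl lemma to both sides of $w_j^m\cdot a_m\nabla u_m=a_m^*w_j^m\cdot\nabla u_m$. This gives $g=\bar a\nabla u$, so $u$ solves a constant-coefficient equation. Hence $|\nabla u|+|\nabla^2u|\le C_1(d,\lambda)$ on $B_{1/2}$.

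Take $\xi=\nabla u(0)$. By Rellich's theorem, suitable potentials of the harmonic gradients $\nabla u_m-\xi_iv_i^m$ converge in $L^2$ to $u-u(0)-\xi\cdot x$. Caccioppoli's inequality gives
$$\limsup_m\|\nabla u_m-\xi_iv_i^m\|_{B_\theta}\le C\theta^{-1}\|u-u(0)-\xi\cdot x\|_{B_{2\theta}}\le C_2(d,\lambda)\,\theta.$$
This is a contradiction if $C_2\theta<\frac12$. ∎

Fix this $m$. Let $r_*$ be the least $r\in\{1,2,4,\dots\}$ such that all dyadic $R\ge r$ are good. It is finite almost surely.

**Lemma 2.** *If $\nabla\cdot(a\nabla u+g)=0$ in $B_R$ and $0<r\le R$, then*
$$\|\nabla u\|_{B_r}\lesssim\Big(1+\frac{r_*}r\Big)^{d/2}\Big(\|\nabla u\|_{B_R}+\sum_{j\ge0:\ 2^jr\le R}\|g\|_{B_{2^jr}}\Big).$$

*Proof.* First let $g=0$. Suppose that $R$ is dyadic and $\theta^kR\ge r_*$. Applying Lemma 1 $k$ times, each time to the previous remainder, gives $\xi$ with
$$|\xi|\le2C_1\|\nabla u\|_{B_R},\qquad\|\nabla u-\xi_iv_i\|_{B_{\theta^kR}}\le2^{-k}\|\nabla u\|_{B_R}.$$
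The scale $\theta^kR$ is good, so $\|v\|_{B_{\theta^kR}}\lesssim1$. Hence $\|\nabla u\|_{B_{\theta^kR}}\lesssim\|\nabla u\|_{B_R}$. Arbitrary radii follow from the trivial bound $\|\cdot\|_{B_r}\le(r'/r)^{d/2}\|\cdot\|_{B_{r'}}$ for $r\le r'$.

For general $g$ we may assume $R=2^nr$. Let $g_0=g1_{B_r}$ and $g_j=g1_{B_{2^jr}\setminus B_{2^{j-1}r}}$ for $1\le j\le n$. The $L^2$ bound on $T$ gives $\|Tg_j\|_{B_{2^jr}}\lesssim\|g\|_{B_{2^jr}}$. For $j\ge1$, the field $Tg_j$ is a harmonic gradient in $B_{2^{j-1}r}$. The remainder $\nabla u-T(g1_{B_R})$ is a harmonic gradient in $B_R$. Apply the case $g=0$ to these harmonic gradients and sum. ∎

**Proposition 3.** *For dyadic $r\ge1$, we have $p_r:=\mathbb P(r_*>r)\le Ce^{-\pi(r)/C}$.*

*Proof.* We work in a set of full measure on which the corrector equations hold and $\Psi(R\,\cdot)\rightharpoonup0$.

*Step 1: stability.* Let $G$ and $\tilde G=G+h$, with $h\in H$, be two realizations that both satisfy $r_*\le2r$. We claim that
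$$|\tilde Y_k(r)-Y_k(r)|\le\|\tilde\Psi-\Psi\|_{B_r}\lesssim\big(\|h\|_H^2/\pi(r)\big)^{1/q}.\tag{4}$$
The difference $\nabla u=\tilde v_i-v_i$ solves $\nabla\cdot(a\nabla u+g)=0$ with $g=(\tilde a-a)\tilde v_i$. For dyadic $R\ge r$, the goodness of $2R$ and (2) give $\|\tilde v_i\|_{s,B_R}\lesssim1$. Since $|\tilde a-a|\lesssim\min(1,|h|)$, Hölder's inequality and (3) yield
$$\|g\|_{B_R}\lesssim\|\tilde a-a\|_{q,B_R}\lesssim\big(\|h\|_H^2/\pi(R)\big)^{1/q}.$$
Also $(\nabla u)(R\,\cdot)\rightharpoonup0$, so Rellich's theorem and Caccioppoli's inequality give $\|\nabla u\|_{B_R}\to0$.

Now let $R\to\infty$ in Lemma 2 and sum using (1). This bounds $\|\nabla u\|_{B_r}$ by the right side of (4). The flux difference $a\nabla u+g$ obeys the same bound, and so do the transposed quantities. This proves (4).

*Step 2: concentration.* For $0\le k\le m$, consider the events
$$E_k=\{r_*\le2r,\ Y_k(r)>\tfrac1m\},\qquad E_k'=\{r_*\le2r,\ Y_k(r)\le\tfrac1{2m}\}.$$
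By (4) and (G1), $\mathbb P(E_k)\mathbb P(E_k')\le e^{-\pi(r)/C}$.

The variable $Y_k(r)$ has nonpositive mean and bounded variance. So Cantelli's inequality gives $\mathbb P(Y_k(r)\le\frac1{2m})\ge2\delta$ for a constant $\delta\gtrsim1$. If $p_{2r}\le\delta$, it follows that $\mathbb P(E_k')\ge\delta$. Since $\{r_*=2r\}\subset\bigcup_kE_k$, we obtain
$$p_{2r}\le\delta\quad\Longrightarrow\quad p_r\le p_{2r}+Ce^{-\pi(r)/C}.$$

Choose a dyadic $r_1\lesssim1$ such that these increments sum to at most $\delta/2$ over dyadic $r\ge r_1$. Since $r_*<\infty$, we have $p_R\le\delta/2$ for large $R$. Induction downward from $R$ gives
$$p_r\le p_R+\sum_{j\ge0}Ce^{-\pi(2^jr)/C}\le\delta\qquad(r_1\le r\le R).$$
Let $R\to\infty$ and use (1). For $r<r_1$ the claim is trivial. ∎

## 4. Three decay estimates

We write $Y=O(y)$ if $\|Y\|_{L^p(\Omega)}\le C_p\,y$ for every $p<\infty$, uniformly in all points, scales and other running parameters. By the inequalities of Hölder and Minkowski, such bounds may be multiplied, summed and integrated. No independence is needed for this.

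Put $\Lambda(x)=r_*(G(x+\cdot))^{d/2}$. Proposition 3 gives $\Lambda(x)=O(1)$. By (2) and the goodness of $2r_*$,
$$[v]_s+[w]_s\lesssim\Lambda=O(1).\tag{5}$$

Fix $L\ge1$ and set
$$b=a-\bar a,\qquad \mu=\pi(L)^{-1/2},\qquad\rho(x)=\frac L{L+|x|},\qquad f_L=f(\cdot/L).$$
Let $U_0=B_L$ and $U_n=B_{2^nL}\setminus B_{2^{n-1}L}$ for $n\ge1$, so that $\rho\simeq2^{-n}$ on $U_n$. The set $U_n+B_1$ lies in $U_n^+:=U_{n-1}\cup U_n\cup U_{n+1}$, where $U_{-1}=\emptyset$. By Fubini's theorem,
$$\|g\|_{p,U_n}\lesssim\|[g]_p\|_{p,U_n^+},\qquad\|[g]_p\|_{p,U_n}\lesssim\|g\|_{p,U_n^+}.\tag{6}$$

**Lemma 4.** *For $g\in L^2$,*
$$\|Tg\|_{s,U_n}\lesssim\Lambda(0)\sum_{j\ge0}2^{-d(n-j)_+}\|g\|_{s,U_j}.$$

*Proof.* For $j>n$, the field $T(g1_{U_j})$ is a harmonic gradient in $B_{2^{j-1}L}$. Lemma 2 therefore gives
$$\|1_{U_n}T1_{U_j}\|_{L^2\to L^2}\lesssim\Lambda(0)\,2^{-d|n-j|/2}.$$
For $j=n$ this bound is trivial. For $j<n$ it follows by taking adjoints in the bound for $T^*$.

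Summing over $j$ proves the lemma with $2$ in place of $s$. To pass to $s$, cover $U_n$ by boundedly many balls of radius $2^{n-3}L$ whose doubles lie in $U_n^+$, and apply (2). ∎

**Lemma 5.** *Let $f\in C_c^\infty(\mathbb R^d)^d$ with $\|f\|_*\lesssim1$, and let $V=f_L+T(bf_L)$. Then*

*(a) $[V]_s=O(\rho^d)$;*

*(b) $L^{-d}\int|V-(f_i)_L\,v_i|^2\to0$ almost surely as $L\to\infty$.*

*Proof.* The field $aV-\bar af_L=aT(bf_L)+bf_L$ is orthogonal to gradients, and in particular divergence-free.

(a) Since $|f_L|\lesssim\rho^{d+1}$, Lemma 4 gives $\|V\|_{U_n}\lesssim\Lambda(0)2^{-dn}$. Fix $x$, and let $R$ be the largest power of $2$ not exceeding $2L+|x|/2$. Then $R\simeq L+|x|$, and $\rho\simeq\rho(x)$ on $B_R(x)$. With $\tilde f=f_L-f_L(x)$, it follows that
$$\|V\|_{B_R(x)}\lesssim\Lambda(0)\rho(x)^d,\qquad|\tilde f(y)|\lesssim\rho(x)^d\,\frac{|y-x|}R\quad\text{on }B_R(x).$$
The field $V-\tilde f$ is a gradient $\nabla u$, and $\nabla\cdot(a\nabla u+b\tilde f)=0$. Apply Lemma 2, centered at $x$, with $r=2$. The sum there is geometric, so $\|\nabla u\|_{B_2(x)}\lesssim\Lambda(x)\Lambda(0)\rho(x)^d$. Now (2) gives (a).

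(b) Rescale, writing $a,v_i,V$ for $a(L\,\cdot),v_i(L\,\cdot),V(L\,\cdot)$. Then $V=f+\nabla u$ and $v_i=e_i+\nabla\phi_i$. By the ergodic theorem and Rellich's theorem, we can normalize $\phi_i$ so that $\phi_i\to0$ in $L^2_{\rm loc}$. With $z=u-f_i\phi_i$,
$$V-f_iv_i=\nabla z+\phi_i\nabla f_i,\qquad aV-\bar af=a(\nabla z+\phi_i\nabla f_i)+f_i(av_i-\bar ae_i).$$
Testing the second identity with $\nabla z$ gives
$$\lambda\|\nabla z\|_{L^2}^2\le\|\phi_i\nabla f_i\|_{L^2}\|\nabla z\|_{L^2}+\Big|\int f_i(av_i-\bar ae_i)\cdot\nabla z\Big|.$$
So $\nabla z$ is bounded in $L^2$. The fields $av_i-\bar ae_i$ are divergence-free and converge weakly to $0$, so the last term tends to $0$ by the div-curl lemma. Hence $\nabla z\to0$ in $L^2$. ∎

For $f\in L^1(\mathbb R^d)^\kappa$, put $Jf=L^{-d}c*f\in H$.

**Lemma 6.** *(a) We have $\|Jf\|_H\lesssim\mu\sum_n2^{(d-\gamma)n}\|[f]_1\|_{U_n}$.*

*(b) If $f$ is random and $[f]_1=O(\rho^d)$, then $\|Jf\|_H=O(\mu)$ and $[Jf]_\infty=O(\mu^2\rho^\gamma)$.*

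*Proof.* (a) Write $f=\sum_nf_n$ with $f_n=f\,(1_{U_n}*1_{B_1})/|B_1|$. By Young's inequality and (1),
$$\|c*f_n\|_H^2\lesssim\iint_{U_n\times U_n}\frac{[f]_1(x)[f]_1(y)}{(1+|x-y|)^\beta}\,dx\,dy\lesssim\frac{(2^nL)^{2d}}{\pi(2^nL)}\|[f]_1\|_{U_n}^2.$$
Take square roots, use $\pi(2^nL)\gtrsim2^{2\gamma n}\mu^{-2}$, and sum.

(b) The first bound follows from (a). For $x\in U_n$, (1) gives
$$\int_{U_j}(1+|x-y|)^{-\beta}dy\lesssim\frac{(2^jL)^d}{\pi(2^{\max(j,n)}L)}.$$
Indeed, $|x-y|\ge2^{n-2}L$ if $j\le n-2$, and $U_j\subset B_{3\cdot2^jL}(x)$ otherwise. Therefore
$$[Jf]_\infty(x)\lesssim L^{-d}\int\frac{[f]_1(y)\,dy}{(1+|x-y|)^\beta}=O\Big(\sum_j\frac1{\pi(2^{\max(j,n)}L)}\Big)=O(\mu^22^{-\gamma n}).\qquad∎$$

## 5. Proof of the theorem

By homogeneity we may assume $\|F\|_*=\|F'\|_*=1$. For $\varepsilon>1$, part (ii) is trivial: $\pi(1/\varepsilon)\simeq1$, $\sigma\lesssim\|F\|_{L^1}\lesssim1$, and the two distances sum to at most $3$. So let $L=1/\varepsilon\ge1$.

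### 5.1 Truncation and derivatives

Let $F_i=F_{ij}e_j$, and fix $\chi\in C_c^\infty(\mathbb R^d)$ with $\chi=1$ on $B_1$. For $N\ge L$ and $\chi_N=\chi(\cdot/N)$, define
$$V_i=\chi_Ne_i+T(b\chi_Ne_i),\qquad W_i=(F_i)_L+T^*(b^*(F_i)_L),\qquad X_N=L^{-d}\int(F_i)_L\cdot bV_i.$$
Lemma 5(a), applied at scales $N$ and $L$, gives
$$[V]_s=O(1),\qquad[W]_s=O(\rho^d).\tag{7}$$

The field $V_i-v_i$ is a harmonic gradient in $B_N$. By Lemmas 2 and 5(b), almost surely,
$$\sup_{1\le r\le N}\|V-v\|_{B_r}\lesssim\Lambda(0)\|V-v\|_{B_N}\to0\qquad(N\to\infty).\tag{8}$$
Since $X_N=O(1)$ by (7), it follows that
$$X_N\to\mu I_\varepsilon(F)\quad\text{in }L^2(\Omega)\qquad(N\to\infty).\tag{9}$$

The quantities $V,W,X_N$ are defined for every realization $G$. Let $\partial_h$ denote the derivative in a fixed direction $h\in H\subset L^\infty$. The coefficient has derivative $a_h:=h_l\,\partial_la_0(G)$ in $L^\infty$. The resolvent identity $\tilde T-T=\tilde T(\tilde a-a)T$ gives
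$$\partial_hV_i=T(a_hV_i),\qquad\partial_hW_i=T^*(a_h^*W_i),\qquad\partial_hX_N=L^{-d}\int W_i\cdot a_hV_i.$$
Thus
$$DX_N=JA,\qquad A_l=W_i\cdot\partial_la_0(G)V_i,\qquad[A]_1=O(\rho^d).\tag{10}$$
We differentiate $A$ in $L^1$, using dominated convergence for the first term:
$$\partial_hA_l=h_{l'}W_i\cdot\partial_{ll'}a_0(G)V_i+W_i\cdot\partial_la_0(G)\,T(a_hV_i)+T^*(a_h^*W_i)\cdot\partial_la_0(G)V_i.\tag{11}$$
This formula shows that $\int\eta\cdot\partial_hA$ is symmetric in $h,\eta\in H$.

For fixed $L$ and $N$, the $L^2$ norms of $V$ and $W$ have deterministic bounds. So $X_N$ and $A\in L^1$ are bounded and Lipschitz along $H$. This justifies every use of (G2) below.

### 5.2 Proof of (ii)

By (G2), (10) and Lemma 6(b), $\operatorname{Var}X_N\lesssim\mu^2$. With (9), this gives $\sigma^2\lesssim1$.

*The Hessian in one direction.* Fix $t\in[0,1]$. Evaluate (11) at $G$ in the direction $h=JA(G_t)$, and put $Z=J(\partial_hA)(G)$. We claim that
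$$\|Z\|_H=O(\mu^3).\tag{12}$$

Since $G_t$ has the law of $G$, (10) and Lemma 6(b) give $[h]_\infty=O(\mu^2\rho^\gamma)$. By (7),
$$[a_hV]_s=O(\mu^2\rho^\gamma),\qquad[a_h^*W]_s=O(\mu^2\rho^{d+\gamma}).$$
Lemma 4 and (6) then give
$$\|[T(a_hV)]_s\|_{s,U_n}=O(\mu^2),\qquad\|[T^*(a_h^*W)]_s\|_{s,U_n}=O(\mu^22^{-dn}).$$
By (11),
$$[\partial_hA]_1\lesssim[W]_s[h]_\infty[V]_s+[W]_s[T(a_hV)]_s+[V]_s[T^*(a_h^*W)]_s.$$
Apply Hölder's inequality on $U_n$, with exponent $q$ on the first factor of each term and $s$ on the rest. Together with (7), this yields $\|[\partial_hA]_1\|_{U_n}=O(\mu^22^{-dn})$. Lemma 6(a) now proves (12).

*Stein's method.* Let $\Gamma_t=\langle JA(G),JA(G_t)\rangle_H$, a function of $(G,G')$. By the symmetry noted after (11), its derivative in the direction $(\eta,\eta')\in H\times H$ is
$$\langle Z,\eta\rangle_H+\big\langle Z',\,t\eta+\sqrt{1-t^2}\,\eta'\big\rangle_H,$$
where $Z'$ is $Z$ with $G$ and $G_t$ exchanged. The pair $(G,G_t)$ is exchangeable, so (G2) and (12) give
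$$\operatorname{Var}\Gamma_t\le4\,\mathbb E\|Z\|_H^2\lesssim\mu^6.$$

Assume $\sigma>0$, so that $\operatorname{Var}X_N>0$ for large $N$. Let $\hat X_N$ be $X_N$ centered and scaled to variance one. The covariance identity, applied to $\varphi(\hat X_N)$ and $\hat X_N$, verifies the hypothesis of (G3) with $\tau=\int_0^1\Gamma_t\,dt/\operatorname{Var}X_N$. Hence
$$W_2(\hat X_N,\mathcal N)+d_{TV}(\hat X_N,\mathcal N)\lesssim\frac{\mu^3}{\operatorname{Var}X_N}.$$
Let $N\to\infty$. Both distances are lower semicontinuous under convergence in law. By (9), $\hat X_N\to I_\varepsilon(F)/\sigma$ and the right side tends to $\mu/\sigma^2$. This proves (ii). ∎

### 5.3 Proof of (i)

*Reduction to a stationary kernel.* Let $L\to\infty$. By (9), we can choose $N=N(L)\ge L^2$ so that $\mu^{-1}X_N-I_\varepsilon(F)\to0$ in $L^2(\Omega)$, and likewise for $F'$. Define the stationary matrix fields $\psi_l$ and the field $A^\circ$ by
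$$(\psi_l)_{ij}=w_j\cdot\partial_la_0(G)v_i,\qquad A_l^\circ=F_L:\psi_l.$$
By (5) and (10), we have $[\psi]_{s/2}=O(1)$ and $[A-A^\circ]_1=O(\rho^d)$. Moreover,
$$|A-A^\circ|\lesssim|W||V-v|+|v|\sum_i|W_i-(F_{ij})_Lw_j|.$$

Fix $n$. By (8), Lemma 5(b), Cauchy–Schwarz and (6), $\|[A-A^\circ]_1\|_{1,U_n}\to0$ almost surely. Interpolating with $\|[A-A^\circ]_1\|_{4,U_n}=O(2^{-dn})$ shows that $\|[A-A^\circ]_1\|_{U_n}\to0$ in $L^2(\Omega)$. Dominated convergence in the sum of Lemma 6(a) then gives
$$\mu^{-1}\|J(A-A^\circ)\|_H\to0\quad\text{in }L^2(\Omega).$$

We may therefore replace $A$ by $A^\circ$ in the covariance identity. Since $(G,G_t)$ is jointly stationary, we obtain
$$\operatorname{Cov}(I_\varepsilon(F),I_\varepsilon(F'))=\pi(L)\int\Phi(z)\cdot S(Lz)\,dz+o(1).\tag{13}$$
Here the dot is the full contraction of fourth-order tensors, and
$$\Phi(z)=\int F(y+z)\otimes F'(y)\,dy,\qquad S=c_{ll'}K_{ll'},\qquad K_{ll'}(x-y)=\int_0^1\mathbb E[\psi_l(G;x)\otimes\psi_{l'}(G_t;y)]\,dt.$$

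*Two properties of $K$.* Apply Jensen's inequality to the last formula, integrate in $x$ and $y$ over balls of fixed radius, and use $[\psi]_{s/2}=O(1)$. This shows that $K$ is defined almost everywhere and
$$[K]_{s/2}\lesssim1,\qquad\text{hence}\qquad[S]_1(z)\lesssim(1+|z|)^{-\beta}.\tag{14}$$

Put $\bar\psi_l=\mathbb E\psi_l$. For $f\in C_c^\infty$, the ergodic theorem gives $\int f\,\psi_l(L\,\cdot)\to\bar\psi_l\int f$ almost surely. These integrals are $O(1)$ for fixed $f$, so they also converge in $L^2(\Omega)$. Consequently, for $f,g\in C_c^\infty$,
$$\iint f(x)g(y)K_{ll'}(L(x-y))\,dx\,dy\to\bar\psi_l\otimes\bar\psi_{l'}\int f\int g.$$
By (14), $K(L\,\cdot)$ is bounded in $L^{s/2}_{\rm loc}$. Letting $g$ approximate a Dirac mass, we conclude that
$$K_{ll'}(L\,\cdot)\rightharpoonup\bar\psi_l\otimes\bar\psi_{l'}\quad\text{weakly in }L^{s/2}_{\rm loc}.\tag{15}$$

When $\beta\le d$, the functions $L^\beta c(Lz)$ converge pointwise to $c_\infty(z)$ and are bounded by $C_0|z|^{-\beta}$. Since $s/2>1$, (15) implies
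$$\int\zeta(z)\cdot L^\beta S(Lz)\,dz\to\int\zeta\cdot S_\infty,\qquad S_\infty:=(c_\infty)_{ll'}\,\bar\psi_l\otimes\bar\psi_{l'},\tag{16}$$
for every bounded $\zeta$ with compact support in $\mathbb R^d\setminus\{0\}$. The field $S_\infty$ is homogeneous of degree $-\beta$.

*Case $\beta>d$.* The main term of (13) equals $\pi(L)L^{-d}\int\Phi(z/L)\cdot S(z)\,dz$. By (14), $S\in L^1$. So this term tends to $\Phi(0)\cdot\mathcal Q=\int F:\mathcal Q:F'$, with $\mathcal Q=\int S$.

*Case $\beta=d$.* Now $\pi(L)L^{-d}\log L\to1$. Since $\Phi$ is Lipschitz with compact support, (14) shows that
$$\int\Phi(z/L)\cdot S(z)\,dz-\Phi(0)\cdot\int_{B_L}S$$
stays bounded. By (16), as $R\to\infty$,
$$\int_{B_{2R}\setminus B_R}S\to\int_{B_2\setminus B_1}S_\infty=\log2\int_{\mathbb S^{d-1}}S_\infty.$$
Averaging over dyadic annuli gives $(\log L)^{-1}\int_{B_L}S\to\mathcal Q:=\int_{\mathbb S^{d-1}}S_\infty$. So (13) again tends to $\Phi(0)\cdot\mathcal Q$.

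*Case $\beta<d$.* Now $\pi(L)L^{-\beta}\to1$. By (14), $\int_{B_\delta}L^\beta|S(Lz)|\,dz\lesssim\delta^{d-\beta}$ whenever $\delta L\ge1$. Apply (16) outside $B_\delta$ and let $\delta\to0$. The limit of (13) is $\int\Phi\cdot S_\infty$, which is the stated formula with $\mathcal Q=S_\infty|_{\mathbb S^{d-1}}$. ∎

### 5.4 Proof of (iii)

For $F\in C_c^\infty$, let $\Sigma(F)=\lim_{\varepsilon\downarrow0}\operatorname{Var}I_\varepsilon(F)$. Then $\mathbb Ee^{iI_\varepsilon(F)}\to e^{-\Sigma(F)/2}$. This follows from (ii) if $\Sigma(F)>0$, and from Chebyshev's inequality otherwise.

The field $\Xi$ is stationary with finite second moment, so it is almost surely tempered. The uniform bound $\operatorname{Var}I_\varepsilon(F)\lesssim\|F\|_*^2$ extends the convergence, by density, to all Schwartz functions $F$, and $\Sigma$ is continuous there.

By Fernique's version of Lévy's theorem (see [BDW, Theorem 2.3]), pointwise convergence of characteristic functionals to a continuous limit implies convergence in law of tempered distributions. ∎
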